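\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The sharp constant for covering the ternary cube\\ by binary subcubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n)$ be the least number of products of two-element sets needed to cover $\Z_3^n$. Kuang and Wang, and also Barnes and Jaffe, showed that $f(n)/(3/2)^n$ converges to a constant $C_3\le2$, whose value was left open. We prove that $C_3=2$. More generally, for every fixed $q\ge3$, at least $(q-1-o(1))(q/(q-1))^n$ products of $(q-1)$-element sets are needed to cover $\Z_q^n$, even if $o(q^n)$ points may be left uncovered. We also improve the upper bound to $f(n)\le 2(3/2)^n-(\sqrt2-o(1))(3/2)^{n/2}$.
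\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$. For $q\ge3$ and $a\in\Z_q^n$, put
$
Q_a=\prod_{i=1}^n(\Z_q\setminus\{a_i\}),
$
and let $f_q(n)$ be the least number of sets $Q_a$ whose union is $\Z_q^n$. When $q=3$, these sets are the \emph{binary subcubes} of the ternary cube, and we write $f(n)=f_3(n)$.

Comparing volumes shows that $f(n)\ge(3/2)^n$. Answering a question of Leader, Kuang and Wang~\cite{KuangWang} proved that this is the right order of magnitude. They showed that
\begin{equation}\label{eq:KW}
f(n)\le2\left(\frac32\right)^n-1,
\end{equation}
and that $f(n)/(3/2)^n$ is nondecreasing, with a limit $C_3\in(1.62227,2]$. The bound $f(n)\le2(3/2)^n$ was obtained at about the same time by Barnes and Jaffe~\cite{BarnesJaffe}. The following problem was left open in~\cite{KuangWang}.

\begin{problem}[Kuang and Wang]\label{prob:C3}
What is the value of $C_3=\lim_{n\to\infty}f(n)/(3/2)^n$?
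\end{problem}

The previous lower bounds on $C_3$ come from small cases, which have been studied under the name of the \emph{inverse football pool problem}. One starts from a known value and iterates the inequality $f(n+1)\ge\lceil 3f(n)/2\rceil$; see \"Osterg{\aa}rd and Riihonen~\cite{OstergardRiihonen}. Brink~\cite{Brink} determined $f(7)$ and $f(8)$. Barnes and Jaffe noted that the computer-assisted value $f(9)=68$, from work of Kolev (see the references in~\cite{BarnesJaffe}), gives $C_3\ge7/4$. Carrying out the whole iteration from this value gives a lower bound between $1.775$ and $1.777$.

In this paper, we solve Problem~\ref{prob:C3} and improve both bounds on $f(n)$.

\begin{theorem}\label{thm:main}
As $n\to\infty$,
$$
\left(2-O\left(\frac{(\ln n)^{3/2}}{\sqrt n}\right)\right)\left(\frac32\right)^n
\le f(n)\le
2\left(\frac32\right)^n-\bigl(\sqrt2-o(1)\bigr)\left(\frac32\right)^{n/2}.
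$$
In particular, $C_3=2$.
\end{theorem}

The lower bound is the case $q=3$, $\tau=0$ of the next result, which applies to every alphabet and allows some points to be missed.

\begin{theorem}\label{thm:general}
For every integer $q\ge3$ there are constants $\alpha_q,c_q>0$ with the following property. Let $n\ge2$, $0\le\tau\le1$ and $\cA\subseteq\Z_q^n$. If at most $\tau q^n$ points of $\Z_q^n$ lie outside $\bigcup_{a\in\cA}Q_a$, then
$$
|\cA|\ge\left(q-1-c_q\tau^{\alpha_q}-c_q\frac{(\ln n)^{3/2}}{\sqrt n}\right)\left(\frac q{q-1}\right)^n.
$$
\end{theorem}

These theorems can be read as statements about domination. In the direct power $K_q^{\times n}$ of the complete graph on $\Z_q$, the neighborhood of $a$ is $Q_a$, so $f_q(n)$ is the total domination number $\gamma_t(K_q^{\times n})$. Theorem~\ref{thm:main} gives its asymptotic value for $q=3$. The ordinary domination number $\gamma(K_3^{\times n})$ has the same asymptotic value. Indeed, a minimum dominating set has at most $f(n)$ vertices, and their neighborhoods cover every vertex outside the set. Hence Theorem~\ref{thm:general} applies with $\tau=2^{1-n}$, and
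$$
\gamma(K_3^{\times n})=(2+o(1))\left(\frac32\right)^n.
$$

Total dominating sets of $K_q^{\times n}$ were also studied, as \emph{skirting sets}, by Adriaensen, Ihringer, Martin and Villagr\'an~\cite{AIMV}. Kuang and Wang asked whether $C_q=\sup_n f_q(n)/(q/(q-1))^n$ is finite, and whether it is bounded independently of $q$. The second question has a negative answer already by the elementary equality $f_q(q-1)=q$ from~\cite{AIMV}, which gives $C_q>q/e$. Theorem~\ref{thm:general} improves this to $C_q\ge q-1$, which is sharp for $q=3$.

We end the introduction by sketching the proof for $q=3$. Take a cover of size $\lambda(3/2)^n$. A simple random walk started at a uniform point lies in $\lambda$ subcubes on average at every time. We steer the walk: at each step we select a subcube containing the current point, and change a random coordinate so as to leave it. Compared with a random step, a steered step taken $m$ steps before the end saves about $2^{-m}$ in the expected number of subcubes containing the final point. As the final point is still covered, we should have
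$$
\lambda\ge1+\frac12+\frac14+\cdots=2.
$$
The difficulty is that steering away from $Q_a$ may favor another subcube $Q_b$. This can only happen if $a$ and $b$ differ in more than half of the coordinates. In Section~\ref{sec:tools}, we show that the pairs which differ in substantially more than half meet in only a tiny part of the cube, and we analyze one steered step. Section~\ref{sec:lower} combines the two to prove Theorem~\ref{thm:general}. In Section~\ref{sec:upper}, we obtain the upper bound by estimating the fluctuations of the random construction of Kuang and Wang.

\section{Distant pairs and steered steps}\label{sec:tools}

Throughout this section and the next, let $q\ge3$ and $n\ge2$, and put
$$
\rho=\frac{q-2}{q-1},\qquad\text{so that}\qquad \frac12\le\rho<1\quad\text{and}\quad\frac1{1-\rho}=q-1.
$$
The \emph{density} of $\cA\subseteq\Z_q^n$ is $\lambda=|\cA|((q-1)/q)^n$. It is the average number of sets $Q_a$ with $a\in\cA$ that contain a point. For $x,y\in\Z_q^n$, let
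$$
z(x,y)=|\{i\in[n]:x_i=y_i\}|.
$$
Thus $x\in Q_b$ if and only if $z(x,b)=0$. For $0<\eps\le1/(q-1)$, we call $a$ and $b$ \emph{$\eps$-distant} if
$$
z(a,b)\le\left(\frac1{q-1}-\eps\right)n,
$$
that is, if they differ in at least $(\rho+\eps)n$ coordinates. Our first lemma shows that few points are covered by a distant pair.

\begin{lemma}\label{lem:distant}
Let $\cA\subseteq\Z_q^n$ have density $\lambda$, and let $0<\eps\le1/(q-1)$. Let $B$ be the union of the sets $Q_a\cap Q_b$ over all $\eps$-distant pairs $a,b\in\cA$. Then
$$
|B|\le2\lambda e^{-\eps^2n/16}q^n.
$$
\end{lemma}

\begin{proof}
Put
$$
u=\frac\eps4,\qquad \theta=\frac{(q-2)u}{1-u},\qquad \xi=e^{-\eps^2n/16},\qquad M=\left(1+\frac{\rho u}{1-u}\right)^n.
$$
For $x\in\Z_q^n$, let $N(x)=\sum_{b\in\cA}\theta^{z(x,b)}$. The average of $N$ over $\Z_q^n$ is $|\cA|((q-1+\theta)/q)^n=\lambda M$. By Markov's inequality, the set
$$
R=\{x\in\Z_q^n:N(x)\le M/\xi\}
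$$
contains all but at most $\lambda\xi q^n$ points. For $a\in\cA$, let $S_a$ consist of the points of $Q_a\cap R$ that lie in $Q_b$ for some $b\in\cA$ which is $\eps$-distant from $a$. Then $B\cap R=\bigcup_{a\in\cA}S_a$. Since $\sum_{a\in\cA}|Q_a|=\lambda q^n$, it suffices to prove that $|S_a|\le\xi|Q_a|$ for every $a\in\cA$.

Fix $a\in\cA$, and let $s=|S_a|/|Q_a|$. Choose $x\in Q_a$ uniformly at random. Independently, choose $I\subseteq[n]$ by including each coordinate independently with probability $(q-1)u\le1/4$. Obtain $y\in Q_a$ from $x$ by replacing $x_i$, for every $i\in I$, with an independent uniform element of $\Z_q\setminus\{a_i\}$. Given $I$ and $(x_i)_{i\notin I}$, the points $x$ and $y$ are independent and identically distributed. Hence the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:return}
\Pr(x\in S_a,\ y\in S_a)=\E\left[\Pr\bigl(x\in S_a\mid I,(x_i)_{i\notin I}\bigr)^2\right]\ge s^2.
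\end{equation}

Now condition on $x$, and let $b\in\cA$. The coordinates of $y$ are independent, and
$$
\Pr(y_i\ne b_i\mid x)=
\begin{cases}
1,&b_i=a_i,\\
(q-2)u=\theta(1-u),&b_i=x_i,\\
1-u,&b_i\notin\{a_i,x_i\}.
\end{cases}
$$
These cases are disjoint because $x_i\ne a_i$. Therefore $\Pr(y\in Q_b\mid x)=(1-u)^{n-z(a,b)}\theta^{z(x,b)}$. We sum this over those $b\in\cA$ that are $\eps$-distant from $a$. For $x\in S_a\subseteq R$, we obtain
\begin{align*}
\Pr(y\in S_a\mid x)
&\le(1-u)^{(\rho+\eps)n}N(x)
\le\xi^{-1}\exp\left(-u(\rho+\eps)n+\frac{\rho un}{1-u}\right)\\
&=\xi^{-1}\exp\left(-u\eps n+\frac{\rho u^2n}{1-u}\right)
\le\xi^{-1}\exp\left(-u\eps n+2u^2n\right)=\xi.
\end{align*}
Together with \eqref{eq:return}, this gives $s^2\le s\xi$, and so $s\le\xi$.
\end{proof}

We next consider the \emph{simple random walk} on $\Z_q^n$. At each step, it chooses a uniform coordinate and replaces the symbol there by one of the other $q-1$ symbols, chosen uniformly. Fix $b\in\Z_q^n$. If the current point $x$ has $z(x,b)=k$, then one step decreases this number by one with probability $k/n$, increases it by one with probability
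$$
r_k=\frac{n-k}{(q-1)n},
$$
and otherwise leaves it unchanged. Hence the probability that the walk started at $x$ is in $Q_b$ after exactly $m$ steps depends only on $m$ and $k$. We denote it by $p_m(k)$, and note that $p_0(0)=1$ and that $p_m(k)=0$ for $k>m$. For $0\le k\le n$, let
$$
\Delta_m(k)=p_m(k)-p_m(k+1),
$$
with the conventions $p_m(n+1)=0$ and $\Delta_m(-1)=0$. Conditioning on the first step gives
\begin{equation}\label{eq:rec}
p_{m+1}(k)=p_m(k)+\frac kn\Delta_m(k-1)-r_k\Delta_m(k)\qquad(0\le k\le n).
\end{equation}

\begin{lemma}\label{lem:chain}
For $0\le m\le n-2$ and $0\le k\le n$, we have
$$
0\le\Delta_m(k)\le2p_{m+1}(k)
\qquad\text{and}\qquad
\Delta_m(0)\ge\left(\rho-\frac1n\right)^m.
$$
\end{lemma}

\begin{proof}
For $m$ in this range, $\Delta_m(n-1)=\Delta_m(n)=0$. For $0\le k\le n-2$, subtracting two consecutive instances of \eqref{eq:rec} gives
$$
\Delta_{m+1}(k)=\frac kn\Delta_m(k-1)+\frac{\rho(n-k)-1}{n}\Delta_m(k)+r_{k+1}\Delta_m(k+1).
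$$
All three coefficients are nonnegative, since $\rho\ge1/2$. Also, $\Delta_0(0)=1$ and $\Delta_0(k)=0$ for $k\ge1$. Induction on $m$ now gives $\Delta_m(k)\ge0$ and $\Delta_m(0)\ge(\rho-1/n)^m$. Finally, $p_m(k)\ge\Delta_m(k)$ and $r_k\le1/2$, so \eqref{eq:rec} yields $p_{m+1}(k)\ge\Delta_m(k)/2$.
\end{proof}

For $\cF\subseteq\Z_q^n$ and $x\in\Z_q^n$, define
$$
\Phi_m(x,\cF)=\sum_{b\in\cF}p_m\bigl(z(x,b)\bigr).
$$
This is the expected number of sets $Q_b$ with $b\in\cF$ that contain the endpoint of an $m$-step simple random walk from $x$. We use it as a potential, in the manner of the method of conditional expectations. The following lemma measures the gain from one steered step.

\begin{lemma}\label{lem:step}
Let $0\le m\le n-2$ and $0<\eps\le1/(q-1)$. Let $a\in\cF\subseteq\Z_q^n$, and suppose that no element of $\cF$ is $\eps$-distant from $a$. Let $x\in Q_a$, and obtain $x'$ from $x$ by replacing $x_i$ with $a_i$ for a uniformly random $i\in[n]$. Then
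$$
\E\,\Phi_m(x',\cF)\le(1+2\eps)\Phi_{m+1}(x,\cF)-\left(\rho-\frac1n\right)^{m+1}.
$$
\end{lemma}

\begin{proof}
Let $b\in\cF$ and $k=z(x,b)$. Since $x_i\ne a_i$, the number $z(x',b)$ equals $k-1$ if $b_i=x_i$, equals $k+1$ if $b_i=a_i$, and equals $k$ otherwise. Using \eqref{eq:rec}, we get
\begin{align}
\E\,p_m\bigl(z(x',b)\bigr)
&=p_m(k)+\frac kn\Delta_m(k-1)-\frac{z(a,b)}n\Delta_m(k)\notag\\
&=p_{m+1}(k)+\left(r_k-\frac{z(a,b)}n\right)\Delta_m(k).\label{eq:compare}
\end{align}
As $r_k\le1/(q-1)$ and $b$ is not $\eps$-distant from $a$, we have $r_k-z(a,b)/n\le\eps$. By Lemma~\ref{lem:chain}, the last term of \eqref{eq:compare} is therefore at most $2\eps p_{m+1}(k)$. For $b=a$, we have $k=0$ and $z(a,b)=n$, so this term equals $-\rho\Delta_m(0)\le-(\rho-1/n)^{m+1}$. Summing over $b\in\cF$ proves the lemma.
\end{proof}

\section{Lower bound}\label{sec:lower}

We now take $L$ steered steps. To make Lemma~\ref{lem:step} applicable, we discard at each step all vectors that are distant from the selected one. Lemma~\ref{lem:distant} shows that the discarded vectors are unlikely to be needed later.

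\begin{lemma}\label{lem:walk}
Let $\cA\subseteq\Z_q^n$ have density $\lambda$, and suppose that at most $\tau q^n$ points lie outside $\bigcup_{a\in\cA}Q_a$. For every integer $0\le L\le n-1$ and every $0<\eps\le1/(q-1)$,
\begin{equation}\label{eq:walk}
(1+2\eps)^L\lambda\ge\left(1-q^L\left(\tau+2\lambda e^{-\eps^2n/16}\right)\right)\sum_{m=0}^L\left(\rho-\frac1n\right)^m.
\end{equation}
\end{lemma}

\begin{proof}
Fix an ordering of $\cA$. Choose $x^0\in\Z_q^n$ and $i_1,\dots,i_L\in[n]$ independently and uniformly, and put $\cA_0=\cA$. Once $x^t$ and $\cA_t$ are defined, let $E_t$ be the event that $x^t\in Q_a$ for some $a\in\cA_t$. For $t<L$, continue as follows.

If $E_t$ holds, let $a^t$ be the first $a\in\cA_t$ with $x^t\in Q_a$. Obtain $\cA_{t+1}$ from $\cA_t$ by deleting all vectors that are $\eps$-distant from $a^t$; note that $a^t$ itself is not deleted. Obtain $x^{t+1}$ from $x^t$ by replacing its entry in coordinate $i_{t+1}$ with the corresponding entry of $a^t$. If $E_t$ fails, put $\cA_{t+1}=\varnothing$ and $x^{t+1}=x^t$. Thus $E_0\supseteq E_1\supseteq\dots\supseteq E_L$.

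We first bound $\Pr(E_L)$ from below. Let $I=\{i_1,\dots,i_L\}$, and let $W$ be the set of points that agree with $x^0$ outside $I$. All of $x^0,\dots,x^L$ lie in $W$. Let $B'$ be the union of the set $B$ from Lemma~\ref{lem:distant} and the set of points outside $\bigcup_{a\in\cA}Q_a$. We claim that $E_L$ holds whenever $W\cap B'=\varnothing$.

Suppose otherwise, and let $t$ be least such that $E_t$ fails. Since $x^t\notin B'$, we have $x^t\in Q_b$ for some $b\in\cA$. As $b\notin\cA_t$, it is $\eps$-distant from $a^s$ for some $s<t$. Both $Q_b$ and $Q_{a^s}$ meet $W$, so $x^0_i\notin\{b_i,a^s_i\}$ for every $i\notin I$. For each $i\in I$, we can choose a symbol outside $\{b_i,a^s_i\}$, because $q\ge3$. This gives a point of $W\cap Q_b\cap Q_{a^s}\subseteq W\cap B$, a contradiction.

Given $I$, each point lies in $W$ with probability $q^{|I|-n}\le q^{L-n}$. The claim and Lemma~\ref{lem:distant} therefore give
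\begin{equation}\label{eq:survive}
\Pr(E_L)\ge1-q^{L-n}|B'|\ge1-q^L\left(\tau+2\lambda e^{-\eps^2n/16}\right).
\end{equation}

Now let $Y_t=\Phi_{L-t}(x^t,\cA_t)$. The simple random walk preserves the uniform distribution, so $\E Y_0=\lambda$. Moreover, $Y_L$ counts the vectors $a\in\cA_L$ with $x^L\in Q_a$, so $\E Y_L\ge\Pr(E_L)$.

Let $t<L$, and condition on $x^0,i_1,\dots,i_t$. This determines $x^t$, $\cA_t$, $\cA_{t+1}$ and, on $E_t$, also $a^t$, while $i_{t+1}$ remains uniform. If $E_t$ fails, then $Y_{t+1}=0$. If $E_t$ holds, we apply Lemma~\ref{lem:step} with $\cF=\cA_{t+1}$, $a=a^t$ and $m=L-t-1$, and use $\Phi_{L-t}(x^t,\cA_{t+1})\le Y_t$. Taking expectations gives
$$
\E Y_{t+1}\le(1+2\eps)\E Y_t-\Pr(E_t)\left(\rho-\frac1n\right)^{L-t}.
$$
We iterate this inequality, using $\Pr(E_t)\ge\Pr(E_L)$ and $1+2\eps\ge1$, and obtain
$$
\Pr(E_L)\le\E Y_L\le(1+2\eps)^L\lambda-\Pr(E_L)\sum_{m=1}^L\left(\rho-\frac1n\right)^m.
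$$
Combining this with \eqref{eq:survive} proves \eqref{eq:walk}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
All implied constants depend only on $q$. By enlarging $c_q$, we may assume that $n$ is sufficiently large in terms of $q$. We may also assume that the density $\lambda$ of $\cA$ is at most $q-1$. Put
$$
\alpha=\alpha_q=\frac{\ln(1/\rho)}{\ln(q/\rho)},\qquad
\delta=\max\{\tau^\alpha,n^{-1/2}\},\qquad
\eps=\sqrt{\frac{8\ln n}{\alpha n}},
$$
and let $L\ge0$ be the integer with $\rho^{L+1}<\delta\le\rho^L$. Then $L=O(\ln n)$, so Lemma~\ref{lem:walk} applies.

Both $\tau$ and $e^{-\eps^2n/16}=n^{-1/(2\alpha)}$ are at most $\delta^{1/\alpha}$. Since $\rho^{1/\alpha}=\rho/q$, we have $q^L\delta^{1/\alpha}\le\rho^L\le2\delta$. Hence
$$
q^L\left(\tau+2\lambda e^{-\eps^2n/16}\right)=O(\delta).
$$
Furthermore,
$$
q-1\ge\sum_{m=0}^L\left(\rho-\frac1n\right)^m\ge\frac{1-\delta}{1-\rho+1/n}=q-1-O(\delta).
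$$
Thus the right-hand side of \eqref{eq:walk} is at least $q-1-O(\delta)$. Since $\eps L=O((\ln n)^{3/2}/\sqrt n)$, the left-hand side is $\lambda+O(\eps L)$. It follows that
$$
\lambda\ge q-1-O\left(\tau^\alpha+\frac{(\ln n)^{3/2}}{\sqrt n}\right).
$$
This proves Theorem~\ref{thm:general}, and with it the lower bound in Theorem~\ref{thm:main}.
\end{proof}

\section{Upper bound}\label{sec:upper}

We return to $q=3$. For a graph $G$ on $[n]$, let $\cE(G)$ be the family of sets $S\subseteq[n]$, including the empty set, such that $G[S]$ has no vertex of odd degree. We use the following construction.

\begin{lemma}[Kuang and Wang {\cite[Lemma 2.2]{KuangWang}}]\label{lem:KW}
Every graph $G$ on $[n]$ satisfies $f(n)\le|\cE(G)|$.
\end{lemma}

The bound \eqref{eq:KW} is the mean of $|\cE(G)|$ for $G\sim G(n,1/2)$. To find a graph well below the mean, we expand $|\cE(G)|$ in characters. Let $\cH$ be the family of complete bipartite graphs whose sides are two disjoint nonempty subsets of $[n]$. The edge set of such a graph determines its unordered pair of sides. For $H\in\cH$, put
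$$
w(H)=2^{1-|V(H)|},\qquad \chi_H(G)=(-1)^{|E(H)\cap E(G)|}.
$$
Let $d_S(v)$ be the degree of $v$ in $G[S]$, and let $e(T,U)$ be the number of edges of $G$ between disjoint sets $T$ and $U$. The indicator of $S\in\cE(G)$ is
$$
\prod_{v\in S}\frac{1+(-1)^{d_S(v)}}2=2^{-|S|}\sum_{T\subseteq S}(-1)^{e(T,S\setminus T)}.
$$
Summing over $S$ and separating the terms with $T\in\{\varnothing,S\}$, we obtain
\begin{equation}\label{eq:fourier}
|\cE(G)|=2\left(\frac32\right)^n-1+Z(G),
\qquad\text{where}\quad
Z=\sum_{H\in\cH}w(H)\chi_H.
\end{equation}
The next lemma identifies the triples of characters that contribute to a third moment.

\begin{lemma}\label{lem:triples}
Suppose that $H_1,H_2,H_3\in\cH$ and $E(H_3)=E(H_1)\triangle E(H_2)$. Then either the three graphs have the same vertex set, or they have a common side and their other sides are of the form $U_1$, $U_2$ and $U_1\triangle U_2$.
\end{lemma}

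\begin{proof}
Let $T_j,U_j$ be the sides of $H_j$. Over $\mathbb F_2$, the $n\times n$ adjacency matrix of $H_j$ is $M_j=\one_{T_j}\one_{U_j}^{\top}+\one_{U_j}\one_{T_j}^{\top}$, which has rank two. If $\one_{T_1},\one_{U_1},\one_{T_2},\one_{U_2}$ were linearly independent, then $M_3=M_1+M_2$ would have rank four. Hence one of $T_1,U_1,T_1\cup U_1$ equals one of $T_2,U_2,T_2\cup U_2$.

If the vertex set of one of $H_1,H_2$ is a side of the other, then $E(H_1)\triangle E(H_2)$ contains a triangle, which is impossible. If $H_1$ and $H_2$ have the same vertex set $S$, then $E(H_3)$ is the nonempty cut between $T_1\triangle T_2$ and its complement in $S$, so $V(H_3)=S$. In the remaining case, we may name the sides so that $T_1=T_2$, and then $H_3$ has sides $T_1$ and $U_1\triangle U_2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $G\sim G(n,1/2)$. The characters $\chi_H$ are orthonormal and have mean zero. Let $\cH'$ consist of the graphs in $\cH$ whose sides both have size at least $n/7$, and put
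$$
Z'=\sum_{H\in\cH'}w(H)\chi_H,
\qquad
\sigma=\Bigl(\sum_{H\in\cH'}w(H)^2\Bigr)^{1/2}.
$$
Then $\E Z=\E Z'=0$ and $\E[ZZ']=\E[(Z')^2]=\sigma^2$.

We have $\sigma^2=2\sum4^{-|T|-|U|}$, where the sum is over ordered pairs of disjoint sets $T,U\subseteq[n]$ of size at least $n/7$. Place each element of $[n]$ independently in $T$, in $U$ or in neither, with probabilities $1/6$, $1/6$ and $2/3$. The law of large numbers gives
$$
\sigma^2=2\left(\frac32\right)^n\Pr\left(|T|,|U|\ge\frac n7\right)=(2-o(1))\left(\frac32\right)^n.
$$

Next, $\E[Z(Z')^2]$ is the sum of $w(H_1)w(H_2)w(H_3)$ over the triples in Lemma~\ref{lem:triples} with $H_1,H_2\in\cH'$. The triples with a common vertex set $S$ contribute at most
$$
\sum_{S\subseteq[n]}4^{|S|-1}\cdot8^{1-|S|}=2\left(\frac32\right)^n.
$$
For the triples with a common side $T$, note that each element of $[n]\setminus T$ either lies in none of $U_1,U_2,U_1\triangle U_2$, or lies in exactly two of them, in one of three ways. So these triples contribute at most
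$$
8\sum_{t\ge n/7}\binom nt8^{-t}\left(1+\frac34\right)^{n-t}
\le8\cdot2^{-n/7}\sum_{t=0}^n\binom nt4^{-t}\left(\frac74\right)^{n-t}
=8\cdot2^{6n/7}.
$$
Since $2^{11}<3^7$, we have $2^{6/7}<(3/2)^{3/2}$. Therefore $\E[Z(Z')^2]=o(\sigma^3)$.

We now average $Z$ with the nonnegative weight $(Z'-\sigma)^2$, and find that
$$
\min_G Z(G)\le\frac{\E[Z(Z'-\sigma)^2]}{\E[(Z'-\sigma)^2]}
=\frac{\E[Z(Z')^2]-2\sigma^3}{2\sigma^2}
=-\bigl(\sqrt2-o(1)\bigr)\left(\frac32\right)^{n/2}.
$$
The upper bound follows from \eqref{eq:fourier} and Lemma~\ref{lem:KW}.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:general} gives $C_q\ge q-1$ for every $q\ge3$, but we have a matching construction only for $q=3$. Our argument does not decide whether $C_q$ is finite for any $q\ge4$, so this question of Kuang and Wang~\cite{KuangWang} remains open.

For $q=3$, what remains is the second-order term. By Theorem~\ref{thm:main}, the difference $2-f(n)/(3/2)^n$ is $\Omega((2/3)^{n/2})$ and $O((\ln n)^{3/2}/\sqrt n)$. Lemma~\ref{lem:distant} gives no information about a cover when $\eps=o(n^{-1/2})$, so a much smaller error in the lower bound would need a further idea.

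\begin{problem}
Is there a constant $\beta<3/2$ such that $f(n)=2(3/2)^n-O(\beta^n)$?
\end{problem}

\begin{thebibliography}{9}

\bibitem{AIMV}
S. Adriaensen, F. Ihringer, W. J. Martin, and R. R. Villagr\'an,
\emph{Skirting the $n$-tuples},
arXiv:2602.01080, 2026.

\bibitem{BarnesJaffe}
D. Barnes and S. Jaffe,
\emph{Cubes in the torus},
arXiv:2608.16883, 2026.

\bibitem{Brink}
D. Brink,
\emph{The inverse football pool problem},
J. Integer Seq. \textbf{14} (2011), Article 11.8.8.

\bibitem{KuangWang}
P. Kuang and Y. Wang,
\emph{Covering the ternary cube by binary subcubes},
arXiv:2608.13252, 2026.

\bibitem{OstergardRiihonen}
P. R. J. \"Osterg{\aa}rd and T. Riihonen,
\emph{A covering problem for tori},
Ann. Comb. \textbf{7} (2003), 357--363.

\end{thebibliography}
\end{document}
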